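\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theor}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{The mod $p$ homology of iterated loop spaces of finite complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $X$ be a simply connected finite complex and let $n\geq 2$.
We compute the Hopf algebra $H_*(\Omega^n_0X;\F)$ for all but finitely many primes $p$.
It is free commutative on an explicit set of primitive generators, which depends only on the
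Betti numbers of $\Omega X$. The space $X$ need not be a suspension, and $n$ may exceed its
connectivity. For odd spheres of any dimension, we compute the Pontryagin algebra for all
$n\leq 2p-2$. We identify the generators with Dyer-Lashof operations and express the
$BV$-operator in terms of the Browder bracket.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $p$ is an odd prime, and homology and cohomology have coefficients in $\F$ unless
another ring is displayed. Let $n\geq 2$ and let $X$ be a simply connected finite CW complex.
We write $\Omega^n_0X$ for the component of the constant map in $\Omega^nX$.
We write $\Lambda V$ for the free graded commutative algebra on $V$, made into a Hopf algebra by
declaring $V$ primitive.

The homology of $\Omega^nX$ is an algebra over the homology of the framed $n$-disks operad
$f\mathcal{D}_n$~\cite{Get,SW}. Gaudens and Menichi~\cite{GM} ask for explicit computations of this
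algebra, and they determine it over $\mathbb{Q}$ when $X$ is $n$-connected. Their starting point
is the isomorphism $H_*(\Omega^nX;\mathbb{Q})\cong\Lambda(\pi_*\Omega^nX\otimes\mathbb{Q})$.
Modulo $p$, even the underlying vector space is unknown in general. Fred Cohen~\cite[Part III]{CLM}
computed it when $X$ is an $n$-fold suspension. For a single loop space, there is the following
theorem of Anick and Halperin.

\begin{theor}\cite{An,Ha}\label{AH}
Suppose that $X$ is $r$-connected, $r\geq1$, and has dimension at most $rp$. Then the Hopf algebra
$H_*\Omega X$ is the universal enveloping algebra $UL$ of a graded Lie algebra $L$ of finite type,
concentrated in degrees $\geq r$.
\end{theor}

For $n\geq2$ and an arbitrary finite complex, the results known to us are chain models and
spectral sequences~\cite{Sm,Fr1}. When $n$ exceeds the connectivity, the problem is open already
for spheres. Hunter~\cite{Hu} computed $H_*(\Omega^{m+1}S^m;\mathbb{F}_2)$, and Cohen and
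Peterson~\cite{CP} treated the stable case $QS^{-2}$. Fresse~\cite{Fr2}, who gives a chain complex for
the general sphere, observes that little else is known.

The goal of this paper is to compute $H_*\Omega^n_0X$ for every $X$ and every $n$, at almost all
primes. The generators are the following.

\begin{defin}\label{words}
Let $q\in\Z$ and $\ell\in\{1,2,\dots,\infty\}$ with $q\leq\ell$. Let $x$ be a symbol of degree $q$.
A \emph{word} of length $j\geq 0$ is an expression
$$\beta^{\e_1}Q^{s_1}\cdots\beta^{\e_j}Q^{s_j}x,\qquad \e_i\in\{0,1\},\quad s_i\geq1,\quad
s_i\leq ps_{i+1}-\e_{i+1},\quad 2s_j\leq\ell .$$
Its degree is $q+\sum(2s_i(p-1)-\e_i)$. The word $x$ is \emph{generating} if $q>0$.
A word $\beta^\e Q^sz$ is \emph{generating} if $2s>|z|$.
We denote by $G(q,\ell)$ the graded vector space with basis the generating words.
\end{defin}

Our main result (Theorem~\ref{main}) is that for all but finitely many $p$, there is an
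isomorphism of Hopf algebras
\begin{equation}\label{formula}
H_*\Omega^n_0X\cong\Lambda\Big(\bigoplus_y G(|y|+1-n,\,|y|)\Big),
\end{equation}
where $y$ runs over a homogeneous basis of $L$. If $X$ has dimension $d$, it is enough that
$p\geq(n+1)d$ and that $H_j(\Omega X;\Z)$ has no $p$-torsion for $j\leq n$.
In particular, $\Omega^n_0X$ has the Pontryagin algebra of a product of iterated loop spaces of odd
spheres (Corollary~\ref{product}). For rationally elliptic $X$, McGibbon and Wilkerson~\cite{MW}
reduce the problem to spheres by splitting $\Omega X$ at large primes. No such splitting is
used here. Indeed, our result applies to complexes whose loop space homology has torsion at
every prime~\cite{An2}.

In section~\ref{sec:clean}, we show (Proposition~\ref{heredity}) that the collapse of the successive
Eilenberg-Moore spectral sequences can be pulled back along a map which is onto in cohomology.
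The map need not preserve any multiplication.

In section~\ref{sec:detect}, we produce such maps (Corollary~\ref{detect}). A class of degree $m$
which comes stably from a complex of dimension somewhat less than $pm$ is pulled back from a free
infinite loop space on an iterated suspension.

In section~\ref{sec:spheres}, we apply this to Snaith's splitting, and we compute
$H_*\Omega^n_0S^{2m+1}$ for all $m$ and all $n\leq2p-2$ (Theorem~\ref{spheres}).

In section~\ref{sec:main}, we prove~(\ref{formula}). The classes of $H^*\Omega X$ of degree greater
than $n$ are handled by section~\ref{sec:detect}, and the others by section~\ref{sec:spheres}.

In section~\ref{sec:bv}, we identify the words with homology operations (Theorem~\ref{DL}) and
describe the action of $H_*SO(n)$ (Theorem~\ref{BV}). One piece of the $H_*f\mathcal{D}_n$-structure
is left open in general: we obtain the Browder bracket only up to a central extension
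(Remark~\ref{central}).

Finally, we note that the use of a geometric filtration of $\Omega X$ to control Steenrod operations
goes back to Rector~\cite{Re}, and is central in the nonrealization theorems of
Schwartz~\cite{Sc} and Kuhn~\cite{Ku}.

\section{The Eilenberg-Moore spectral sequence of a clean loop space}\label{sec:clean}
From now on, spaces are pointed and localized at $p$. Their homotopy groups are finitely generated
over $\Z_{(p)}$. For a graded vector space $V$, we write $\Sigma^{-1}V$ for its desuspension, and
$\varphi V$ for a copy of $V$ in which degree $j$ is moved to degree $pj-2$.

We begin with the combinatorics of words. Call the word $x$ \emph{primitive} if $q>0$, and call a word
$\beta^\e Q^sz$ \emph{primitive} if $2s\geq|z|+\e$. Let $P(q,\ell)$ be the span of the primitive words.
The \emph{index} of the operation $\beta^\e Q^s$ applied to $z$ is $2s-|z|$.
If $z=\beta^{\e'}Q^{s'}z'$, then
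\begin{equation}\label{index}
s\leq ps'-\e'\quad\Longleftrightarrow\quad 2s-|z|\leq(2s'-|z'|)-\e'.
\end{equation}
So the indices in a word do not increase from right to left, and all are at most $\ell-q$.

\begin{lem}\label{comb}
Suppose that $q\geq5-2p$.

i) The space of primitive elements of $\Lambda G(q,\ell)$ is isomorphic to $P(q,\ell)$.

ii) $G(q-1,\ell)\cong\Sigma^{-1}P(q,\ell)_{\geq2}\oplus\varphi P(q,\ell)_{even}$.

iii) $P(\ell,\ell)$ has one basis element in each degree $p^j\ell$, $j\geq0$, if $\ell$ is even.
It is spanned by $x$ if $\ell$ is odd.
\end{lem}
\begin{proof}
Words of positive length have degree at least $q+2p-3\geq2$. Let $z$ be a word of degree $2s>0$.
By~(\ref{index}) and the inequality $q\leq\ell$, the expression $\beta^\e Q^sz$ is a word if and only
if $z$ is primitive.

The primitive words which are not generating are therefore the $Q^sz$ with $z$ primitive of degree
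$2s$. Such a word has degree $p|z|$. The primitives of $\Lambda G(q,\ell)$ are spanned by the generators
and the $p^j$-th powers of the even generators. This gives i).

Now lower the degree of $x$ by one. A word $\beta^\e Q^sz$ is generating afterwards if and only if
$2s\geq|z|$ beforehand. Either it was primitive, or it is $\beta Q^sz$ with $z$ primitive of degree $2s$.
In the second case its new degree is $2sp-2$. The word $x$ is generating afterwards if and only if
$q\geq2$. This gives ii).

If $q=\ell$, then in a primitive word all the indices and all the $\e_i$ are zero. This gives iii).
\end{proof}

For a simply connected space $Z$, the word length filtration of the cobar construction gives
the Eilenberg-Moore spectral sequence~\cite{Ad,EM}
$$E^2(Z)=\mathrm{Cotor}^{H_*Z}(\F,\F)\Longrightarrow H_*\Omega Z.$$
It is a spectral sequence of algebras, natural for pointed maps, and the filtration is finite in each
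degree. It collapses if and only if $E^2(Z)$ and $H_*\Omega Z$ have the same dimension in each total
degree. We denote by $\widetilde Z$ the universal cover of a connected space $Z$, so that
$\Omega_0Z\simeq\Omega\widetilde Z$.

\begin{defin}\label{clean}
A connected loop space $Z$ is \emph{clean} if

\noindent a) $u^p=0$ for every $u\in H^{>0}Z$,

\noindent b) $\pi_1Z$ is torsion free,

\noindent c) the Eilenberg-Moore spectral sequence of $\widetilde Z$ collapses at $E^2$.

\noindent It is \emph{$k$-clean} if $\Omega^i_0Z$ is clean for $0\leq i<k$.
\end{defin}

By the K\"unneth theorem and a dimension count, a finite product of $k$-clean spaces is $k$-clean.
The same holds for an infinite product in which the connectivity of the factors tends to infinity.

Suppose that $Z$ satisfies a) and b), and let $P$ be the space of primitives of $H_*Z$.
Multiplying together representatives of a basis of $\pi_1Z$ and the projection $\widetilde Z\to Z$ gives an
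equivalence $(S^1)^b\times\widetilde Z\simeq Z$. Hence $\widetilde Z$ is a retract of $Z$, and the
primitives of $H_*\widetilde Z$ are $P_{\geq2}$. By Borel's theorem~\cite[7.11]{MM} and a),
\begin{equation}\label{borel}
H^*\widetilde Z\cong\bigotimes_{|u|\ \mathrm{odd}}\Lambda(u)\otimes\bigotimes_{|v|\ \mathrm{even}}\F[v]/(v^p),
\end{equation}
where the generators are dual to a basis of $P_{\geq2}$. The Ext algebras of these factors are classical,
and they give an isomorphism of algebras
\begin{equation}\label{E2}
E^2(\widetilde Z)\cong\Lambda(\Sigma^{-1}P_{\geq2}\oplus\varphi P_{even}).
\end{equation}
The first summand of generators is $\mathrm{Cotor}^1$, and the second lies in $\mathrm{Cotor}^2$.

\begin{lem}\label{step}
If $Z$ is clean, then $H_*\Omega_0Z$ is isomorphic to the algebra~(\ref{E2}), and the homology suspension
$\sigma$ has image $P_{\geq2}$. If in addition $\Omega_0Z$ satisfies a), then the generators can be
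chosen primitive.
\end{lem}
\begin{proof}
The algebra $H_*\Omega_0Z$ is graded commutative, since $\Omega_0Z$ is a double loop space. Its associated
graded algebra is free commutative. So lifts of the generators generate it freely.
The suspension is the edge homomorphism to $\mathrm{Cotor}^1$.
Finally, by~\cite[4.20]{MM} and duality, the homology of a connected loop space is primitively generated
if and only if a) holds.
\end{proof}

\begin{proposition}\label{compute}
Suppose that $\Omega X$ is $k$-clean and that $H_*\Omega X\cong UL$ as a Hopf algebra.
Suppose that $k\leq2p-3$ or that $X$ is $k$-connected. Then~(\ref{formula}) holds as an isomorphism of Hopf
algebras for $2\leq n\leq k$, and as an isomorphism of algebras for $n=k+1$.
\end{proposition}
\begin{proof}
We show by induction on $i\leq k$ that the primitives of $H_*\Omega^i_0X$ are
$\bigoplus_yP(|y|+1-i,|y|)$. The hypothesis gives $|y|+1-i\geq5-2p$, so Lemma~\ref{comb} applies.
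By the Poincar\'e-Birkhoff-Witt theorem, the primitives of $UL$ have as a basis the $y$ and the
$y^{p^j}$ for $y$ even. So the case $i=1$ is Lemma~\ref{comb} iii).
Given the case $i$, Lemmas~\ref{step} and~\ref{comb} ii) prove~(\ref{formula}) for $n=i+1$, as Hopf algebras
if $i<k$. Lemma~\ref{comb} i) then gives the case $i+1$.
\end{proof}

It remains to show that loop spaces of finite complexes are $k$-clean. Our tool is the following.

\begin{proposition}\label{heredity}
Let $f:Z\to W$ be any pointed map between connected loop spaces such that $f^*:H^*W\to H^*Z$ is onto.
If $W$ is $k$-clean, then so is $Z$.
\end{proposition}
\begin{proof}
Let $k\geq 1$. Condition a) for $Z$ is clear. Every homomorphism $\pi_1W\to\F$ lifts to $\Z_{(p)}$.
Since $f^*$ is onto in degree $1$, the same is true for $\pi_1Z$. This gives b).

Since $\widetilde Z$ is a retract of $Z$, the composite $H^*W\to H^*Z\to H^*\widetilde Z$ is onto.
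It factors through $\tilde f^*:H^*\widetilde W\to H^*\widetilde Z$, which is therefore onto.
All $p$-th powers vanish in $H^{>0}\widetilde W$, because $\widetilde W$ is a retract of $W$.
So by~(\ref{borel}), any choice of preimages of the generators defines a section of $\tilde f^*$ which is a
morphism of algebras. Consequently $E^2(\widetilde Z)\to E^2(\widetilde W)$ is injective.

The differentials vanish in the target. By induction on the page, they vanish in the source. This gives c).
Moreover $H_*\Omega_0Z\to H_*\Omega_0W$ is injective, because it is injective on $E^\infty$.
So $\Omega_0f$ is onto in cohomology, with $(k-1)$-clean target. We conclude by induction on $k$.
\end{proof}

\section{Detection of cohomology classes by infinite loop spaces}\label{sec:detect}
We recall two classical computations~\cite{DL}, \cite[Part I, \S4 and Part III, \S3]{CLM}.
For a connected space $Y$, there is an isomorphism of algebras
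\begin{equation}\label{QY}
H_*QY\cong\Lambda\Big(\bigoplus_xG(|x|,\infty)\Big),
\end{equation}
where $x$ runs over a basis of $H_{>0}Y$ and the words are actual Dyer-Lashof operations.
If $Y$ is a suspension, the generators are primitive. For $1\leq a\leq2m$, the map
$\Omega^aS^{2m+1}\to QS^{2m+1-a}$ is injective in homology, and it identifies
\begin{equation}\label{classical}
H_*\Omega^aS^{2m+1}\cong\Lambda G(2m+1-a,2m).
\end{equation}

\begin{lem}\label{Qclean}
If $Y$ is connected, then $Q\Sigma^kY$ is $k$-clean.
\end{lem}
\begin{proof}
It is enough to show that $Q\Sigma Y$ is clean. This space is simply connected and its homology is
primitively generated, so a) and b) hold. By~(\ref{QY}), (\ref{E2}) and Lemma~\ref{comb},
$E^2(Q\Sigma Y)\cong\Lambda(\bigoplus_xG(|x|,\infty))$. This has the same dimensions as $H_*QY$.
\end{proof}

The next lemma is a form of the odd primary desuspension principle (compare~\cite{Gr}).
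The splitting used in its proof is standard; for $q=1$ it is due to Holzsager~\cite{Ho}.

\begin{lem}\label{lift}
Let $q\geq1$ and $K=K(\Z/p,q)$. Let $T$ be a bounded below $p$-local spectrum of finite type with $H^jT=0$ for
$j>pq$. Then every class of $H^qT$ is the image of the fundamental class $\iota$ under a map
$T\to\Sigma^\infty K$.
\end{lem}
\begin{proof}
The group $\F^\times$ acts on $K$. Its order is prime to $p$, and the homotopy groups of $\Sigma^\infty K$ are
finite $p$-groups. So $\Sigma^\infty K$ splits as a wedge indexed by the characters of $\F^\times$.
Let $K_1$ be the summand whose cohomology consists of the classes on which each $\lambda\in\F^\times$ acts
as multiplication by $\lambda$.

By Cartan's computation~\cite{Ca}, $H^*K$ is free commutative on $\iota$ and the admissible
monomials $\beta^\e P^su$ on $\iota$ with $2s<|u|$. The element $\lambda$ acts on a product of $j$ generators
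by $\lambda^j$. So in degrees $\leq pq$, a basis of $H^*K_1$ consists of the generators, together with
$\iota^p=P^{q/2}\iota$ if $q$ is even.

On the other hand, an admissible monomial $\beta^\e P^su$ on $\iota$ with $2s\geq|u|$ has degree at least $p|u|$.
This is greater than $pq$ unless the monomial is $P^{q/2}\iota$.
Therefore $\iota:K_1\to\Sigma^qH\F$ is an isomorphism in cohomology in degrees $\leq pq$.
Its cofibre $C$ then has no cohomology in degrees $\leq pq$. The homotopy groups of $C$ are finite $p$-groups,
so $C$ is $pq$-connected.

The spectrum $T$ has a $p$-local cell structure of dimension at most $pq$. Hence $[T,C]=0$, and every map
$T\to\Sigma^qH\F$ lifts to $K_1$.
\end{proof}

\begin{cor}\label{detect}
Let $m>k$ and $u\in H^mZ$. Suppose that $u$ is pulled back along a map $\Sigma^\infty Z\to T$, where $T$ is a
bounded below $p$-local spectrum of finite type and
$$H^jT=0\quad\text{for }j>k+p(m-k).$$
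Then $u$ is pulled back from an $(m-1)$-connected $k$-clean space.
\end{cor}
\begin{proof}
Apply Lemma~\ref{lift} to $\Sigma^{-k}T$ with $q=m-k$. We get a map $\Sigma^\infty Z\to\Sigma^\infty\Sigma^kK$ which
pulls the fundamental class back to $u$. So $u$ is pulled back along the adjoint $Z\to Q\Sigma^kK$.
The target is $k$-clean by Lemma~\ref{Qclean}.
\end{proof}

\section{Computation of $H_*(\Omega^n_0S^{2m+1};\F)$}\label{sec:spheres}

\begin{theor}\label{spheres}
Let $m\geq1$. The space $\Omega^i_0S^{2m+1}$ is clean for $1\leq i\leq2p-3$. There is an isomorphism of algebras
$$H_*\Omega^n_0S^{2m+1}\cong\Lambda G(2m+1-n,2m)\qquad\text{for }2\leq n\leq2p-2,$$
which is an isomorphism of Hopf algebras if $n\leq2p-3$.
\end{theor}
\begin{proof}
By Proposition~\ref{compute}, it is enough to prove the first assertion. For $i<2m$, apply
Proposition~\ref{heredity} and Lemma~\ref{Qclean} to the map $\Omega^iS^{2m+1}\to Q\Sigma S^{2m-i}$.
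It remains to show that if $k:=2p-2-2m$ is positive, then $Z:=\Omega^{2m}S^{2m+1}$ is $k$-clean.

By~(\ref{classical}), $H_*Z=\Lambda G(1,2m)$. Give a word of length $j$ the weight $p^j$, and extend the weight
additively to products. Snaith's splitting~\cite{Sn} is an equivalence $\Sigma^\infty Z\simeq\bigvee_{w\geq1}D_w$ in
which $H_*D_w$ is spanned by the monomials of weight $w$. We need two estimates on degrees.

First, in a word of length $j$ we have $s_i\leq mp^{j-i}$. So its degree is at most $1+2m(p^j-1)\leq2mp^j$.
Hence $H^*D_w$ vanishes above degree $2mw$.

Second, a word of length $1$ has degree at least $2p-2$. Each further operation in a generating word
multiplies the degree by at least $p$. So a generating word of length $j\geq1$ has degree at least
$(2p-2)p^{j-1}$. The odd generator $x$ cannot occur in a nonzero monomial whose weight is divisible by $p$.
Hence if $p$ divides $w$ and $H^qD_w\neq0$, then $pq\geq(2p-2)w$.

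The primitives of $H_*Z$ lie in weights which are powers of $p$. Dually, the algebra $H^*Z$ is generated by
$H^1Z$ and by the $H^*D_w$ with $w=p^j$, $j\geq1$. The group $H^1Z$ is pulled back from $S^1$, which is $k$-clean.
Let $u$ be a nonzero class in $H^qD_w$ with $w=p^j$, $j\geq1$. Then $q\geq2p-2>k$, and
$$k+p(q-k)=pq-(p-1)k\geq(2p-2)w-wk=2mw.$$
By Corollary~\ref{detect}, $u$ is pulled back from a $(q-1)$-connected $k$-clean space.
Let $u$ run over bases of these groups, and take the product of all the maps so obtained together with
$Z\to S^1$. Proposition~\ref{heredity} shows that $Z$ is $k$-clean.
\end{proof}

\begin{ex}
Let $2m+1\leq n\leq2p-2$. Then $x$ is not a generator. Sorting the words by their rightmost operation and
using~(\ref{classical}), we obtain an isomorphism of algebras
$$H_*\Omega^n_0S^{2m+1}\cong\bigotimes_{s=1}^m H_*\Omega^{n-2m+2s}S^{2sp+1}\otimes H_*\Omega^{n-2m+2s-1}S^{2sp-1}.$$
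All the spaces on the right are in the classical range. Even spheres are covered by Serre's equivalence
$\Omega S^{2m}\simeq S^{2m-1}\times\Omega S^{4m-1}$.
\end{ex}

\begin{rem}
The range in Theorem~\ref{spheres} is close to the best possible: $H_*\Omega^{2p+1}_0S^{2p+1}$ is not primitively
generated. Indeed, its image in $H_*Q_0S^0$ contains $Q^p[1]*[-p]$, which comes from the generator of
$H_{2p(p-1)}B\Sigma_p$. Let $u\in H^{2p-2}Q_0S^0$ restrict to the polynomial generator of $H^*B\Sigma_p$.
Then $u^p$ is nonzero on $Q^p[1]*[-p]$.
\end{rem}

\section{Computation of the Hopf algebra $H_*(\Omega^n_0X;\F)$}\label{sec:main}

\begin{theor}\label{main}
Let $n\geq2$. Let $X$ be an $r$-connected finite CW complex of dimension at most $d$, where $d>r\geq1$.
Suppose that one of the following holds.
\begin{itemize}
\item[(A)] $r>n$ and $d\leq n+1+p(r-n)$.
\item[(B)] $p\geq n+2$, $\ p+n\geq(n+1)(d-1)/r$, and $H_j(\Omega X;\Z)$ has no $p$-torsion for $j\leq n$.
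\end{itemize}
Then $\Omega X$ is $n$-clean, $H_*\Omega X\cong UL$, and there is an isomorphism of Hopf algebras
$$H_*\Omega^n_0X\cong\Lambda\Big(\bigoplus_yG(|y|+1-n,|y|)\Big),$$
where $y$ runs over a homogeneous basis of $L$.
\end{theor}

The groups $H_j(\Omega X;\Z)$ are finitely generated. So for given $X$ and $n$, condition (B) excludes only
finitely many primes. The dimensions of $L$ are determined by those of $UL$. Comparing with~(\ref{classical}) and
Theorem~\ref{spheres}, we obtain:

\begin{cor}\label{product}
For all but finitely many $p$, the Betti numbers of $\Omega X$ over $\F$ determine the Hopf algebra $H_*\Omega^n_0X$, and
$$H_*\Omega^n_0X\cong\bigotimes_{|y|\ \mathrm{even}}H_*\Omega^n_0S^{|y|+1}\otimes
\bigotimes_{|y|\ \mathrm{odd}}H_*\Omega^{n-1}_0S^{|y|}.$$
\end{cor}

This isomorphism is not claimed to be natural, or to commute with Bocksteins.

The proof of Theorem~\ref{main} needs finite approximations of $\Omega X$. We use a construction of Beilinson,
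which is presented for the fundamental group in~\cite[\S3]{DG}. It is a form of Rector's filtration~\cite{Re}.
We include the proof of the estimate that we need. In this lemma, $X$ is not localized.

\begin{lem}\label{beilinson}
For each $w\geq1$, there are a finite complex $Y_w$ of dimension at most $wd$ and a map $\Sigma^w\Omega X\to Y_w$
such that $H^{m+w}(Y_w;R)\to H^m(\Omega X;R)$ is onto for $0<m<(w+1)r$ and every coefficient ring $R$.
\end{lem}
\begin{proof}
For $(x_1,\dots,x_w)\in X^w$, put $x_0=x_{w+1}=*$. For a nonempty subset $S$ of $I:=\{0,\dots,w\}$, let $E_S$ be the
space of points of $X^w$ equipped with a path from $x_i$ to $x_{i+1}$ for each $i\in S$. Let $A_S\subset E_S$ be the
subspace where all these paths are constant. If $S\neq I$, then $A_S\cong X^{w-|S|}$, and the inclusion
$A_S\subset E_S$ is a homotopy equivalence. For $S=I$, the space $A_I$ is a point and $E_I\simeq\Omega X$.

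Forgetting paths makes the $A_S$ and the $E_S$ into diagrams. Let $D$ and $J$ be their homotopy colimits. They are glued
from the spaces $\Delta^{|S|-1}\times A_S$ and $\Delta^{|S|-1}\times E_S$. We have maps $D\to J\to X^w$.
Only $S=I$ contributes to the mapping cone of $D\to J$, which is therefore
$(\Delta^w/\partial\Delta^w)\wedge\Omega X$.
Let $Y_w$ and $C$ be the mapping cones of $D\to X^w$ and $J\to X^w$. We obtain a cofibre sequence
$$\Sigma^w\Omega X\longrightarrow Y_w\longrightarrow C.$$
The cells of $Y_w$ have dimension at most $wd$, or $(w-|S|)d+|S|$ for $S\neq I$, or $w+1$. All these numbers are at most
$wd$, since $d\geq2$.

The space $E_S$ is the fibre product over $X^w$ of the fibrations $E_{\{i\}}$, $i\in S$, each of which has fibre
$\Omega X$. So $J\to X^w$ is the fibrewise join of these $w+1$ fibrations. Its homotopy fibre is the join of $w+1$ copies
of $\Omega X$, which is $((w+1)(r+1)-2)$-connected. Hence $C$ has no reduced cohomology below degree $(w+1)(r+1)$.
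In particular, $H^{m+w+1}(C;R)=0$ for $m<(w+1)r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Both (A) and (B) imply $d\leq rp$. For (B), note that
$$rp-(d-1)\geq rp-\frac{r(p+n)}{n+1}=\frac{rn(p-1)}{n+1}\geq1.$$
So Theorem~\ref{AH} applies. In case (A) the space $X$ is $n$-connected, and in case (B) we have $n\leq2p-3$.
By Proposition~\ref{compute}, it remains to show that $\Omega X$ is $n$-clean.

Let $u\in H^m\Omega X$ be a nonzero class of positive degree, so that $m\geq r$. We show that $u$ is pulled back from an
$(m-1)$-connected $n$-clean space. Put $w=\lfloor m/r\rfloor$ and $c=(d-1)/r$. By Lemma~\ref{beilinson}, $u$ is pulled back from
the spectrum $T=\Sigma^{-w}\Sigma^\infty Y_w$, which has dimension at most $w(d-1)\leq cm$.

\smallskip\noindent{\bf Classes of degree $m>n$.} In case (A),
$$w(d-1)\leq w(n+p(r-n))\leq pm-(p-1)n=n+p(m-n).$$
In case (B), we have $c(n+1)\leq p+n$, and hence $c\leq p$. So
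$$cm=c(n+1)+c(m-n-1)\leq p+n+p(m-n-1)=n+p(m-n).$$
In both cases, Corollary~\ref{detect} applies with $k=n$.

\smallskip\noindent{\bf Classes of degree $m\leq n$.} These occur only in case (B).
Since $H_m(\Omega X;\Z)$ has no $p$-torsion, $u$ lifts to $H^m(\Omega X;\Z_{(p)})$. By Lemma~\ref{beilinson}, this lift
comes from $H^{m+w}(Y_w;\Z_{(p)})$. Choose $a\in\{w,w+1\}$ such that $a+m$ is odd. The complex $\Sigma^{a-w}Y_w$ has
dimension at most
$$a+cm\leq a+\frac{(p+n)m}{n+1}\leq a+m+p-1\leq a+m+2p-3.$$
By Serre~\cite{Se}, the $p$-local map $S^{a+m}\to K(\Z_{(p)},a+m)$ is $(a+m+2p-3)$-connected. So our class is represented by a map
$\Sigma^{a-w}Y_w\to S^{a+m}$. Composing and taking the adjoint, we get a map
$$\Omega X\longrightarrow\Omega^aS^{a+m}$$
which pulls the bottom class back to $u$. The target is $(m-1)$-connected. By Theorem~\ref{spheres}, it is $n$-clean
provided that $a+n\leq2p-2$. This holds because $a\leq n+1$ and $p\geq n+2$.

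\smallskip Now let $u$ run over a homogeneous basis of $H^{>0}\Omega X$. The product of the maps above is onto in
cohomology, and its target is $n$-clean. Proposition~\ref{heredity} completes the proof.
\end{proof}

\section{Dyer-Lashof operations and Batalin-Vilkovisky structure}\label{sec:bv}
In this section, $X$, $n$ and $p$ satisfy the hypotheses of Theorem~\ref{main}. Let $P_i$ be the space of primitives of
$H_*\Omega^i_0X$. By a word \emph{at level $i$}, we mean a word on a symbol $x_y$ of degree $|y|+1-i$, with $\ell=|y|$.

The homology of an $i$-fold loop space carries the operations $\beta^\e Q^s$ of index less than $i-1$.
In index $i-1$, it carries Cohen's operations $\xi$ and $\zeta$, which we also write $Q^s$ and $\beta Q^s$.
In a connected space, all these operations preserve primitives~\cite[Part III, \S1]{CLM}. By~(\ref{index}), the operations in a
primitive word at level $i$ have indices between $0$ and $i-1$. Call a word \emph{initial} if it is $x_y$ with $|x_y|>0$, or if
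it is $\beta^\e Q^sx_y$ with $|x_y|\leq0$. Every primitive word is obtained from a unique initial word by adding operations
on the left.

\begin{theor}\label{DL}
The initial words at level $n$ can be represented by classes in $P_n$ with the following property.
When every other generating word is evaluated by applying the indicated operations, the generating words
generate $H_*\Omega^n_0X$ freely. If $|x_y|>0$, then $\sigma^{n-1}x_y=y$.
\end{theor}
\begin{proof}
At level $1$, put $x_y=y$. The primitive words then evaluate to a basis of $P_1$.
Suppose that the primitive words at level $i<n$ evaluate to a basis of $P_i$.

The algebra $H_*\Omega^{i+1}_0X$ is primitively generated and $\sigma$ kills products. So by Lemma~\ref{step},
$\sigma$ maps $P_{i+1}$ onto $(P_i)_{\geq2}$. Represent each initial word at level $i+1$ by a primitive class which suspends
to the value of the same word at level $i$.

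We use two facts from~\cite[Part III, Theorem 1.4]{CLM}. First, the operations commute with $\sigma$ up to sign.
So every primitive word $b$ of degree at least $2$ at level $i$ is, up to sign, the suspension of the same word $z$ at level $i+1$.
Thus $b$ transgresses to $\pm z$ in the Serre spectral sequence of the path fibration over the universal cover of $\Omega^i_0X$.
Second, if $|b|=2s$, then $b^{p-1}\otimes z$ transgresses to $\pm\beta Q^sz$.

The homology of the base has as a basis the ordered monomials in the classes $b$, with exponents less than $2$ for odd $b$ and
less than $p$ for even $b$. We may therefore argue as in~\cite{DL} and~\cite{CLM}. Form the tensor product of the acyclic spectral sequences
$$\Lambda(b)\otimes\F[z]\quad(b\text{ odd}),\qquad
\langle1,b,\dots,b^{p-1}\rangle\otimes\Lambda(z)\otimes\F[\beta Q^sz]\quad(|b|=2s),$$
with the differentials just described. Multiplication maps it to the Serre spectral sequence. This map is an isomorphism on the base and
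on $E^\infty$. By the comparison theorem~\cite{Ze}, it is an isomorphism on the fibre.

So $H_*\Omega^{i+1}_0X$ is freely generated by the classes $z$ and $\beta Q^sz$. By the proof of Lemma~\ref{comb}, these are the
generating words at level $i+1$. An operation of index $0$ is the $p$-th power. Hence the primitive words at level $i+1$ evaluate to
a basis of $P_{i+1}$, and the induction continues.
\end{proof}

Now let $SO(n)$ act on $\Omega^n_0X$ by rotating the source sphere, and let $\{-,-\}$ be the Browder bracket.
The rational results of~\cite[\S2 and \S4]{GM} have the following counterpart. The first part of the proof is their argument.

\begin{theor}\label{BV}
Suppose also that $p>n$. If $n$ is odd, then $H_{>0}SO(n)$ acts by zero on $H_*\Omega^n_0X$.
If $n$ is even, then $H_*SO(n)$ acts through a single operator $BV$ of degree $n-1$, and for the generators $z_i$ of
Theorem~\ref{DL},
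$$BV(z_1\cdots z_k)=\sum_{i<j}\pm\{z_i,z_j\}\,z_1\cdots\widehat{z_i}\cdots\widehat{z_j}\cdots z_k,$$
with the signs of the Chevalley-Eilenberg differential.
\end{theor}
\begin{proof}
Since $p>n$, the group $SO(n)$ is $p$-locally a product of odd spheres of dimension at most $2n-3$~\cite{Se}.
So its homology is generated by spherical classes. The action factors through the monoid $\Omega^n_1S^n$ of self-maps of degree one.
For $0<j\leq2n-3$, the $p$-local group $\pi_j\Omega^n_1S^n=\pi_{n+j}S^n$ vanishes, except when $n$ is even and $j=n-1$.
In that case it is generated by the image of the clutching map $\tau$ of the tangent bundle of $S^n$.
So we can choose the generators of $H_*SO(n)$ so that all of them act by zero, except $\tau$.

Let $n$ be even and let $BV$ be the action of $\tau/2$. This class is primitive, and it maps to the fundamental class of $S^{n-1}$.
As in~\cite{Get,SW}, the bracket therefore measures the failure of $BV$ to be a derivation. By the Poisson relation, the formula
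follows once we know that $BV$ vanishes on $P_n$.

The operator $BV$ is a coderivation which kills $1$, so it preserves $P_n$. A reflection $\rho\in O(n)$ acts on $\Omega^n_0X$ as
the loop inverse, and hence on $P_n$ as $-1$. Conjugation by $\rho$ sends $\tau$ to $-\tau$, so $BV\rho=-\rho BV$.
For $z\in P_n$ this reads $-BVz=BVz$. Since $p$ is odd, $BVz=0$.
\end{proof}

\begin{rem}\label{central}
Suppose that $X$ is $n$-connected. The map $\sigma^{n-1}:P_n\to P_1$ is onto, and it takes Browder brackets to commutators.
Its kernel is spanned by the primitive words of positive length whose leftmost operation is not $\xi$. By Cohen's
relations~\cite[Part III, \S1]{CLM}, these words are central. So $P_n$ is a central extension of the Lie algebra $P_1\subset UL$.
The kernel is concentrated in degrees $\geq p(r+1-n)$.

Suppose that $L$ has a presentation with all relations in degrees less than $p(r+1-n)+n-1$. Then any lifts of its generators
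satisfy the relations. The $x_y$ can then be chosen to span a copy of $L$, and Cohen's relations determine all brackets.
In this case Theorems~\ref{DL} and~\ref{BV} give the whole $H_*f\mathcal{D}_n$-algebra $H_*\Omega^nX$ when $p>n$.
We have not determined whether the extension splits over $L$ in general.
\end{rem}

\end{document}
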